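\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}

\begin{document}

\title{Tight universal quadratic forms and kissing numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a positive integer $n$, let $t(n)$ be the least rank of a positive definite integral quadratic form whose nonzero values are exactly the integers $n,n+1,n+2,\ldots$. Kim and Oh proved that
$$\log n\ll t(n)\ll\sqrt n,$$
and it was not known whether $t(n)$ grows like a power of $n$. We show that it does not, by proving that
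$$t(n)\ll(\log n)^2.$$
If the form has minimum $n$ and is only required to represent the integers beyond $(1+\varepsilon)n$, for a fixed $\varepsilon>0$, we prove that the least rank has exact order $\log n$. We also show that the remaining uncertainty in $t(n)$ is equivalent to an approximate version of the kissing number problem for lattices. Our method is to find linear forms that take every pattern of zeros and ones on a set of shortest vectors, and to use their squares as binary digits.
\end{abstract}

\maketitle

\section{Introduction and main results}

For $n\in\nn$, let $\mathcal T(n)=\{n,n+1,n+2,\ldots\}$. A positive definite quadratic form
$$f(x_1,\ldots,x_r)=\sum_{i,j=1}^r f_{ij}x_ix_j\qquad(f_{ij}=f_{ji}\in\zz)$$
is called \emph{tight $\mathcal T(n)$-universal} if
$$\{f(x);~x\in\zz^r,~x\neq0\}=\mathcal T(n).$$
Let $t(n)$ be the least rank $r$ of such a form. Thus $t(n)$ is the number of variables needed to omit the integers $1,\ldots,n-1$ and no others. This paper is concerned with the growth of $t(n)$ as $n\rightarrow\infty$.

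No ternary form represents all large integers, so Lagrange's four square theorem gives $t(1)=4$. In \cite{Halmos}, Halmos showed that $2x^2+2y^2+3z^2+4w^2$ omits only the integer $1$, and so $t(2)=4$. In \cite{Barowsky}, Barowsky, Damron, Mejia, Saia, Schock and Thompson found a quaternary form that omits only $1$ and $2$, and so $t(3)=4$.

The function $t(n)$ was introduced by Kim and Oh in \cite{KO}. They classified the diagonal tight $\mathcal T(n)$-universal forms, which need $n+1$ variables when $n\geq4$. Non-diagonal forms can be much smaller. It is shown in \cite{KO} that $t(n)\leq9$ for $n\leq36$, and that in general
\begin{equation}\label{KObounds}
\log n\ll t(n)\ll\sqrt n.
\end{equation}
We know of no later improvement of either bound. In particular, it has been open whether $t(n)$ grows like a power of $n$ or like a power of $\log n$. Our first result answers this question.

\begin{theorem}\label{main}
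For every integer $n\geq2$, we have
$$t(n)\leq576\,\lceil\log_2n\rceil^2.$$
\end{theorem}

The integers that are hardest to represent are those just above $n$. For $\varepsilon>0$, let $t_\varepsilon(n)$ be the least rank of a positive definite integral form that has minimum $n$ and represents every integer $m\geq(1+\varepsilon)n$. Clearly $t_\varepsilon(n)\leq t(n)$. For this function we determine the exact order of growth.

\begin{theorem}\label{relaxed}
Let $0<\varepsilon\leq1$. There is a constant $C_\varepsilon$ such that, for all sufficiently large $n$,
$$\frac{\log n}{\log5}\leq t_\varepsilon(n)\leq C_\varepsilon\log n.$$
\end{theorem}

It is natural to ask whether $t(n)$ also has order $\log n$. A tight $\mathcal T(n)$-universal form has many vectors of almost minimal length, and so this question leads to kissing numbers. Let $\tau(r)$ be the largest number of minimal vectors of a Euclidean lattice of rank $r$. For a long time the best lower bound for $\tau(r)$ was $\exp(c(\log r)^2)$, coming from the Barnes--Wall lattices. In \cite{LK}, Laarhoven and Kominers proved that
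\begin{equation}\label{LKbound}
\tau(r)\geq\exp\big((2-o(1))\sqrt r\big),
\end{equation}
and in \cite{BHLS}, Bennett, Hhan, Li and Stephens-Davidowitz independently obtained such a bound with $1$ in place of $2$. Whether $\tau(r)$ grows exponentially is an open problem (see \cite[Section 2]{LK}).

We need an approximate version of $\tau$. For $N\in\nn$, let $\rho(N)$ be the least rank of a Euclidean lattice $(L,Q)$, not necessarily integral, that contains at least $N$ nonzero vectors $x$ with
$$Q(x)\leq\Big(1+\frac1N\Big)\min L.$$
The function $\rho$ is non-decreasing, and $\rho(N)\leq r$ whenever $\tau(r)\geq N$. Although the definition of $\rho$ involves no arithmetic, the next theorem shows that it governs $t(n)$.

\begin{theorem}\label{transfer}
The following assertions hold.
\begin{itemize}
\item[(i)] For every $n\in\nn$, we have $t(n)\geq\rho(\lfloor\sqrt n\rfloor)$.
\item[(ii)] As $n\rightarrow\infty$, we have $t(n)\leq(1+o(1))\,\rho(\lceil n^{9\log\log n}\rceil)$.
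\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
The following assertions hold.
\begin{itemize}
\item[(i)] Let $A\geq1$. Then $t(n)\leq(\log n)^{A+o(1)}$ as $n\rightarrow\infty$ if and only if $\rho(N)\leq(\log N)^{A+o(1)}$ as $N\rightarrow\infty$.
\item[(ii)] If there are constants $c>0$ and $0<\theta\leq1$ such that $\tau(r)\geq\exp(cr^\theta)$ for all large $r$, then
$$t(n)\ll(\log n\log\log n)^{1/\theta}.$$
\end{itemize}
\end{corollary}

\begin{remarks}
(i) We do not determine the exact order of $t(n)$. Unconditionally, we prove only that it lies between $\log n$ and $(\log n)^2$. By Corollary \ref{cor}, the exponent $2$ corresponds to the square root in \eqref{LKbound}. Any larger power of $r$ in \eqref{LKbound} lowers this exponent, and exponential growth of $\tau(r)$ would give $t(n)\ll\log n\log\log n$. Conversely, one cannot lower the exponent without finding lattices that have more nearly minimal vectors than \eqref{LKbound} provides.

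(ii) Theorem \ref{transfer} and \eqref{LKbound} give only $t(n)\ll(\log n\log\log n)^2$. Theorem \ref{main} is sharper because its proof uses vectors with coordinates $0$ and $1$. We have not tried to optimize the constant $576$.
\end{remarks}

We now outline the method. By the four square theorem, it is enough to construct a form of minimum $n$ that represents $n,\ldots,2n-1$. Let $2^s\geq n$. Suppose that an integral form $Q$ of minimum $n$ has minimal vectors $x_0,\ldots,x_{2^s-1}$, and that there are integer-valued linear forms $\beta_1,\ldots,\beta_s$ such that $\beta_1(x_m),\ldots,\beta_s(x_m)$ are the binary digits of $m$. Then
$$Q+\beta_1^2+2\beta_2^2+\cdots+2^{s-1}\beta_s^2$$
has minimum $n$ and takes the value $n+m$ at $x_m$. The rank has not changed. We show that such linear forms exist, on a suitable sublattice, as soon as there are enough short vectors. One further linear form $\beta_0$, equal to $1$ at every $x_m$, lets us give the minimum exactly the prescribed value.

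Two ingredients come from earlier work. The short vectors used for Theorem \ref{main} lie in a popular coset of a Craig lattice, as in Graham and Sloane \cite{GS}, Bennett and Peikert \cite{BP}, and \cite{BHLS}, \cite{LK}. The idea of extracting all patterns of zeros and ones from a large set of lattice vectors, by a lemma of Sauer's type, was used by Ajtai \cite{Ajtai} and Micciancio \cite{Micciancio} to prove the hardness of the shortest vector problem.

In Section \ref{prelim} we fix notation and collect four lemmas. The lattices needed for the first two theorems are constructed in Section \ref{digits}. Theorems \ref{main} and \ref{relaxed} are proved in Sections \ref{proof1} and \ref{proof2}, and Theorem \ref{transfer} and its corollary in Section \ref{proof3}.

\section{Lattices and boxes}\label{prelim}

A \emph{lattice} is a free $\zz$-module $L$ of finite rank together with a positive definite quadratic form $Q$ on $L\otimes\rr$. We write $\min L$ for the least value of $Q$ on $L\setminus\{0\}$. A quadratic form is \emph{integral} on $L$ if its Gram matrix in a basis of $L$ has integer entries. Thus $\beta^2$ is integral whenever $\beta$ is a linear form with integer values on $L$. Orthogonal sums are denoted by $\perp$, and $\langle a_1,\ldots,a_r\rangle$ denotes a diagonal lattice. For $x\in\zz^X$, where $X$ is a finite set, we put
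$$\|x\|^2=\sum_{a\in X}x_a^2\quad\mbox{and}\quad\|x\|_1=\sum_{a\in X}|x_a|.$$
Since the coordinates are integers, we have $\|x\|^2\geq\|x\|_1$.

The first lemma is essentially an observation in \cite[Section 3]{KO}.

\begin{lemma}\label{complete}
Let $L$ be an integral lattice with $\min L\geq n$ that represents $c,c+1,\ldots,c+n-1$. Then $L\perp\langle n,n,n,n\rangle$ has minimum $n$ and represents every integer $m\geq c$.
\end{lemma}

\begin{proof}
Write $m=c'+nu$ with $c\leq c'<c+n$ and $u\geq0$, and write $u$ as a sum of four squares.
\end{proof}

\begin{lemma}\label{packing}
If $L$ has rank $r$ and minimum $\mu$, then at most $5^r$ vectors $x\in L$ satisfy $Q(x)\leq4\mu$.
\end{lemma}

\begin{proof}
The open balls of radius $\sqrt\mu/2$ about these vectors are disjoint, and they lie in a ball of radius $5\sqrt\mu/2$.
\end{proof}

Banaszczyk's transference theorem \cite[Theorem 2.1]{Ban} states that $\lambda_i(L)\lambda_{r-i+1}(L^*)\leq r$ for $1\leq i\leq r$. Here $L$ has rank $r$, $L^*$ is its dual, and $\lambda_1,\ldots,\lambda_r$ are the successive minima, measured as lengths. The case $i=1$ and the Cauchy--Schwarz inequality give the following.

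\begin{lemma}\label{dual}
If $L$ has rank $r$ and minimum $1$, then there are linearly independent linear forms $y_1,\ldots,y_r$, with integer values on $L$, such that $y_i(x)^2\leq r^2Q(x)$ for all $i$ and all $x\in L$.
\end{lemma}

Let $Y$ be a finite set. A \emph{$d$-box} in $Y^r$ consists of a set $I\subseteq\{1,\ldots,r\}$ with $|I|=d$ and a two-element subset $Y_i\subseteq Y$ for each $i\in I$. We say that $F\subseteq Y^r$ \emph{covers} this box if every element of $\prod_{i\in I}Y_i$ is the restriction to $I$ of an element of $F$. There is one $0$-box, and every nonempty $F$ covers it. The next lemma is due to Sauer \cite{Sauer} and Shelah \cite{Shelah} when $|Y|=2$, and a bound of this kind for general $Y$ is due to Natarajan \cite{Nat}. We include the proof, which follows Pajor's counting argument \cite{Pajor}.

\begin{lemma}\label{box}
Let $F\subseteq Y^r$ and $d\geq1$. If
$$|F|>\sum_{i=0}^{d-1}\binom ri\binom{|Y|}{2}^i,$$
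then $F$ covers a $d$-box.
\end{lemma}

\begin{proof}
The sum is the number of boxes of dimension less than $d$. A set that covers a box of dimension at least $d$ also covers a $d$-box. So it is enough to prove that every $F$ covers at least $|F|$ boxes.

We use induction on $r$, the case $r=0$ being trivial. For $c\in Y$, let
$$F_c=\{y\in Y^{r-1};~(y,c)\in F\}.$$
For a box $\mathcal B$ in $Y^{r-1}$, let $m(\mathcal B)$ be the number of $c$ for which $F_c$ covers $\mathcal B$. By induction,
$$\sum_{\mathcal B}m(\mathcal B)\geq\sum_{c\in Y}|F_c|=|F|.$$
Suppose that $m=m(\mathcal B)\geq1$. Then $F$ covers $\mathcal B$. It also covers the $\binom m2$ boxes obtained from $\mathcal B$ by adjoining the index $r$ and a pair $\{c,c'\}$ such that $F_c$ and $F_{c'}$ both cover $\mathcal B$. Different boxes $\mathcal B$ give rise to different boxes in $Y^r$. Since $1+\binom m2\geq m$, the claim follows.
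\end{proof}

\section{Digit systems}\label{digits}

Let $s\in\nn$. An \emph{$s$-digit system} on a lattice $L$ consists of vectors $x_0,\ldots,x_{2^s-1}\in L$ and linear forms $\beta_0,\beta_1,\ldots,\beta_s$, with integer values on $L$, such that for $0\leq m<2^s$,
$$\beta_0(x_m)=1,\qquad\beta_j(x_m)\in\{0,1\}\quad(1\leq j\leq s),\qquad\sum_{j=1}^s2^{j-1}\beta_j(x_m)=m.$$
The form
\begin{equation}\label{D}
D=\sum_{j=1}^s2^{j-1}\beta_j^2
\end{equation}
is then integral and positive semidefinite, and $D(x_m)=m$.

The first proposition produces digit systems from a homomorphism whose kernel has no short vectors. The second applies it to Craig's lattices. We state both before giving the proofs.

\begin{proposition}\label{gadget}
Let $s,w,b\in\nn$ and $k=6s$, and assume that $w\leq3k$. Let $X=\{1,\ldots,w\}\times\{1,\ldots,b\}$, and let $\phi:\zz^X\rightarrow G$ be a homomorphism to a finite abelian group. Suppose that
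\begin{itemize}
\item[(a)] every nonzero $x\in\ker\phi$ with $\sum_{a\in X}x_a=0$ satisfies $\|x\|_1\geq2k$;
\item[(b)] $b^w\geq2^k|G|$.
\end{itemize}
Then there is a sublattice $L\subseteq\zz^X$ with an $s$-digit system such that $\|x_m\|^2=w$ for all $m$, and such that every nonzero $x\in L$ satisfies
\begin{equation}\label{lower}
\|x\|^2\geq\begin{cases}w&\mbox{if }\beta_0(x)\neq0,\\2k&\mbox{if }\beta_0(x)=0.\end{cases}
\end{equation}
\end{proposition}

\begin{proposition}\label{window}
Let $h\geq2$ be an integer and let $s=\lceil\log_2h\rceil$. For every integer $n\geq144s^2$, there is an integral lattice of minimum $n$ and rank at most $4(12s-1)^2$ that represents $n,n+1,\ldots,n+h-1$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{gadget}]
We call the sets $\{i\}\times\{1,\ldots,b\}$ the \emph{rows} of $X$. A \emph{transversal} is a vector in $\{0,1\}^X$ with exactly one nonzero coordinate in each row. There are $b^w$ transversals. By (b), there is a set $F$ of exactly $2^k$ transversals on which $\phi$ is constant. If $x,x'\in F$ are distinct, then (a) gives $\|x-x'\|_1\geq2k$. Hence $x$ and $x'$ differ in at least $k$ rows.

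Choose a subset $X_i$ of the $i$-th row, uniformly at random and independently for $1\leq i\leq w$. Put
$$\pi_i(x)=\sum_{a\in X_i}x_a\quad\mbox{and}\quad\pi=(\pi_1,\ldots,\pi_w).$$
Then $\pi(F)\subseteq\{0,1\}^w$. If two transversals differ in the $i$-th row, then $\pi_i$ takes the same value on them with probability $1/2$. So the expected number of unordered pairs of distinct elements of $F$ with the same image under $\pi$ is at most
$$\binom{2^k}{2}2^{-k}<2^{k-1}.$$
Fix a choice of the sets $X_i$ for which there are fewer than $2^{k-1}$ such pairs. Then $|\pi(F)|>2^{k-1}$. On the other hand, since $w\leq18s$ and $(18/17)^{18}<3$, we have
$$\sum_{i=0}^{s-1}\binom wi\leq17^{s-1}\Big(1+\frac1{17}\Big)^{w}<\frac{51^s}{17}<\frac{64^s}{2}=2^{k-1}.$$
By Lemma \ref{box}, there are indices $i_1,\ldots,i_s$ such that $(\pi_{i_1},\ldots,\pi_{i_s})$ maps $F$ onto $\{0,1\}^s$.

Put $\beta_j=\pi_{i_j}$ for $1\leq j\leq s$, and put $\beta_0(x)=w^{-1}\sum_{a\in X}x_a$. For $0\leq m<2^s$, choose $x_m\in F$ such that $\beta_1(x_m),\ldots,\beta_s(x_m)$ are the binary digits of $m$. Let $L$ be the $\zz$-span of the $x_m$. All the forms $\beta_0,\ldots,\beta_s$ take integer values at the $x_m$, and hence on $L$. So we have an $s$-digit system on $L$, with $\|x_m\|^2=w$.

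It remains to prove \eqref{lower}. Let $x=\sum_mc_mx_m$ be nonzero, where $c_m\in\zz$. If $\beta_0(x)\neq0$, then
$$\|x\|^2\geq\|x\|_1\geq w|\beta_0(x)|\geq w.$$
If $\beta_0(x)=0$, then $\sum_mc_m=0$. Since $\phi$ is constant on $F$, we get $\phi(x)=0$, and (a) gives $\|x\|^2\geq\|x\|_1\geq2k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{window}]
Put $k=6s$, $w=2k-1=12s-1$ and $b=4w$. Then the set $X$ of Proposition \ref{gadget} has $4w^2$ elements. By Bertrand's postulate, there is a prime $p$ with $4w^2<p\leq8w^2$. We identify $X$ with a subset of $\ff_p$ and define
$$\phi:\zz^X\rightarrow\ff_p^{k-1},\qquad\phi(x)=\Big(\sum_{a\in X}x_aa^j\Big)_{1\leq j\leq k-1}.$$

Condition (a) is the known lower bound for Craig's lattices (see \cite[Chapter 8, Theorem 7]{CS} and \cite[Theorem 3.1]{BP}), and we recall its proof. Let $x\in\ker\phi$ be nonzero with coordinate sum $0$. The positive and negative parts of $x$ define two disjoint multisets in $\ff_p$ of the same size $\ell\geq1$, and $\|x\|_1=2\ell$. If $\ell\leq k-1$, then these multisets have the same first $\ell$ power sums. Since $\ell<p$, Newton's identities show that they have the same elementary symmetric functions. They are therefore equal, which is a contradiction. Hence $\ell\geq k$.

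For condition (b), we note that $b^2=16w^2\geq2p$, and so
$$b^w=b\,(b^2)^{k-1}\geq2(2p)^{k-1}=2^kp^{k-1}.$$

Thus Proposition \ref{gadget} gives a lattice $L$, of rank at most $4w^2$, with an $s$-digit system. Write $n=uw+e$ with $0\leq e<w$. Since $n\geq w^2$, we have $u\geq w>e$. With $D$ as in \eqref{D}, we give $L$ the integral form
$$Q(x)=u\|x\|^2+e\beta_0(x)^2+D(x).$$
Let $x\in L$ be nonzero. If $\beta_0(x)\neq0$, then \eqref{lower} gives $Q(x)\geq uw+e=n$. If $\beta_0(x)=0$, then it gives $Q(x)\geq u(w+1)>n$. Finally,
$$Q(x_m)=uw+e+m=n+m\qquad(0\leq m<2^s),$$
and $2^s\geq h$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof1}

Let $s=\lceil\log_2n\rceil$. We consider two cases.

Case 1: Let $n\geq144s^2$. Proposition \ref{window} with $h=n$ gives an integral lattice of minimum $n$ that represents $n,\ldots,2n-1$. By Lemma \ref{complete} with $c=n$,
$$t(n)\leq4(12s-1)^2+4\leq576s^2.$$

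Case 2: Let $n<144s^2$. We apply Lemma \ref{complete} to $\langle n,n+1,\ldots,2n-1\rangle$ and obtain
$$t(n)\leq n+4\leq576s^2.$$
This proves the theorem.\qed

\section{Proof of Theorem \ref{relaxed}}\label{proof2}

A lattice of rank $r$ and minimum $n$ that represents all integers $m\geq(1+\varepsilon)n$ represents the $n$ integers $2n,\ldots,3n-1$. So Lemma \ref{packing} gives $5^r\geq n$, which is the lower bound.

For the upper bound, we replace the power sums of Section \ref{digits} by a single congruence. This is the usual argument of Gilbert--Varshamov type; compare the random sublattices of Khot \cite{Khot}.

\begin{lemma}\label{random}
Let $0<\varepsilon\leq1$ and $s\in\nn$, and put
$$k=6s,\qquad w=\lceil(2+\varepsilon)k\rceil,\qquad b=\lceil3000^{1/\varepsilon}\rceil.$$
Then $2k\leq w\leq3k$, and there are a prime $p$ and a homomorphism $\phi:\zz^X\rightarrow\ff_p$ that satisfy conditions (a) and (b) of Proposition \ref{gadget}.
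\end{lemma}

\begin{proof}
The bounds for $w$ are clear. Since $b\geq3000$, we have
$$\Big(\frac{b+1}{b-1}\Big)^b\leq\exp\Big(\frac{2b}{b-1}\Big)\leq9.$$
Hence the number of $x\in\zz^X$ with $\|x\|_1<2k$ is at most
$$b^{2k}\sum_{x\in\zz^X}b^{-\|x\|_1}=b^{2k}\Big(\frac{b+1}{b-1}\Big)^{wb}\leq V,\qquad\mbox{where }V=b^{2k}9^w.$$
Choose a prime $p$ with $V<p\leq2V$. Since $p>2k$, a nonzero $x$ with $\|x\|_1<2k$ is nonzero modulo $p$. So it lies in the kernel of a uniformly random homomorphism $\zz^X\rightarrow\ff_p$ with probability $1/p$. As $V<p$, some homomorphism $\phi$ has no such $x$ in its kernel. This gives (a). Moreover, since $3000\geq4\cdot9^3$ and $w\leq3k$, we have
$$b^w\geq b^{2k}b^{\varepsilon k}\geq b^{2k}3000^k\geq2^{k+1}b^{2k}9^{3k}\geq2^{k+1}V\geq2^kp,$$
which is (b).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{relaxed}]
Let $s=\lceil\log_2n\rceil$, and let $k$, $w$ and $b$ be as in Lemma \ref{random}. Proposition \ref{gadget} gives a lattice $L$, of rank at most $wb\leq18bs$, with an $s$-digit system. Put $u=\lceil n/(2k)\rceil$, and give $L$ the integral form
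$$Q(x)=u\|x\|^2+D(x).$$
Since $w\geq2k$, it follows from \eqref{lower} that $\min L\geq2ku\geq n$. Also $Q(x_m)=uw+m$ for $0\leq m<n$. By Lemma \ref{complete}, the lattice $L\perp\langle n,n,n,n\rangle$ has minimum $n$ and represents every integer $m\geq uw$. Now
$$uw\leq\Big(\frac n{2k}+1\Big)w\leq\Big(1+\frac\varepsilon2+\frac1{2k}\Big)n+3k.$$
Since $k=6\lceil\log_2n\rceil$, this is at most $(1+\varepsilon)n$ when $n$ is large. Thus $t_\varepsilon(n)\leq18bs+4$, where $b$ depends only on $\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{transfer}}\label{proof3}

Here we start from an arbitrary lattice with many nearly minimal vectors. The first lemma replaces its form by an integral one, and the second finds a digit system. In both lemmas, $(L,Q)$ is a lattice of rank $r$ and minimum $1$, and $y_1,\ldots,y_r$ are the linear forms of Lemma \ref{dual}.

\begin{lemma}\label{round}
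For every $n\in\nn$, there is an integral form $Q_1$ on $L$ such that
$$nQ(x)\leq Q_1(x)\leq nQ(x)+2r^4Q(x)\qquad(x\in L).$$
\end{lemma}

\begin{proof}
Write $nQ=\sum_{i,j}a_{ij}y_iy_j$, where $(a_{ij})$ is a real symmetric matrix, and put
$$Q_1=\sum_{i,j}\lceil a_{ij}\rceil y_iy_j+r\sum_iy_i^2.$$
This form is integral on $L$. The matrix of $Q_1-nQ$ in the coordinates $y_i$ has diagonal entries in $[r,r+1)$ and off-diagonal entries in $[0,1)$. By Gershgorin's theorem, its eigenvalues lie in $[0,2r]$. Hence
$$0\leq Q_1(x)-nQ(x)\leq2r\sum_iy_i(x)^2\leq2r^4Q(x).\qedhere$$
\end{proof}

\begin{lemma}\label{extract}
Let $s\in\nn$, and let $T$ be a set of vectors $x\in L$ with $Q(x)\leq2$. If $|T|>2(10r^3)^s$, then some sublattice of $L$ has an $s$-digit system whose vectors $x_m$ all lie in $T$.
\end{lemma}

\begin{proof}
By Lemma \ref{dual}, the map $(y_1,\ldots,y_r)$ embeds $T$ in $Y^r$, where $Y=\{-2r,\ldots,2r\}$. We have $\binom{|Y|}2=2r(4r+1)\leq10r^2$, and so
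$$\sum_{i=0}^{s}\binom ri\binom{|Y|}2^i\leq\sum_{i=0}^s(10r^3)^i\leq2(10r^3)^s<|T|.$$
By Lemma \ref{box}, the image of $T$ covers an $(s+1)$-box. Let $i_0,\ldots,i_s$ be its indices, and let $\{c_j,c_j'\}$ be the pair attached to $i_j$. Since $c_0\neq c_0'$, we may assume that $c_0\neq0$.

For $0\leq m<2^s$, choose $x_m\in T$ with $y_{i_0}(x_m)=c_0$ and, for $1\leq j\leq s$,
$$y_{i_j}(x_m)=\begin{cases}c_j&\mbox{if the coefficient of $2^{j-1}$ in the binary expansion of $m$ is }0,\\c_j'&\mbox{if this coefficient is }1.\end{cases}$$
Define
$$\beta_0=\frac{y_{i_0}}{c_0}\quad\mbox{and}\quad\beta_j=\frac{y_{i_j}-c_j\beta_0}{c_j'-c_j}\quad(1\leq j\leq s).$$
Then $\beta_0(x_m)=1$, and $\beta_1(x_m),\ldots,\beta_s(x_m)$ are the binary digits of $m$. In particular, these forms take integer values on the $\zz$-span of the $x_m$, which is the required sublattice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
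(i) Let $N=\lfloor\sqrt n\rfloor$. A tight $\mathcal T(n)$-universal lattice has minimum $n$ and contains $N$ vectors with the values $n,\ldots,n+N-1$. Since $N^2\leq n$, these values are at most $(1+1/N)n$. Hence $\rho(N)\leq t(n)$.

(ii) Let $n$ be large, and put
$$M=\lceil n^{9\log\log n}\rceil,\qquad r=\rho(M),\qquad s=\lceil\log_2n\rceil.$$
Lemma \ref{packing} gives $5^r\geq M$, so that $r\rightarrow\infty$. By part (i) and Theorem \ref{main}, we have $r\leq t(M^2)\ll(\log M)^2$, and therefore
\begin{equation}\label{logr}
\log r\leq(2+o(1))\log\log n.
\end{equation}

Choose a lattice $(L,Q)$ of rank $r$ and minimum $1$ that has $M$ nonzero vectors with $Q(x)\leq1+1/M$. Let $Q_1$ be the form given by Lemma \ref{round}. Then $Q_1(x)\geq n$ for every nonzero $x\in L$. On the $M$ chosen vectors, $Q_1$ takes integer values that are at most $n+n/M+4r^4\leq n+4r^4+1$. So there is an integer $e$ with $0\leq e\leq4r^4+1$, and a set $T$ of at least $M/(4r^4+2)$ of these vectors, such that
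$$Q_1(x)=n+e\qquad(x\in T).$$
By \eqref{logr},
$$\log\big((4r^4+2)\cdot2(10r^3)^s\big)\leq\Big(\frac6{\log2}+o(1)\Big)\log n\log\log n.$$
Since $6/\log2<9$, we have $|T|>2(10r^3)^s$ for large $n$. Lemma \ref{extract} now gives a sublattice $L_1\subseteq L$ with an $s$-digit system whose vectors lie in $T$. We give $L_1$ the integral form $Q_1+D$. Then $\min L_1\geq n$, and $L_1$ represents
$$n+e,~n+e+1,~\ldots,~2n+e-1.$$

It remains to represent the integers in $[n,n+e)$. For this we apply Proposition \ref{window} with $h=4r^4+1$. Its hypothesis holds for large $n$, by \eqref{logr}. We obtain an integral lattice $L_2$, of minimum $n$ and rank $O((\log r)^2)$, that represents $n,\ldots,n+4r^4$. Thus $L_1\perp L_2$ has minimum $n$ and represents $n,\ldots,2n-1$. By Lemma \ref{complete},
$$t(n)\leq r+O((\log r)^2)=(1+o(1))r.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
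Let $M=\lceil n^{9\log\log n}\rceil$, so that $\log M\ll\log n\log\log n$.

(i) One implication follows from $\rho(N)\leq t(N^2)$. The other follows from Theorem \ref{transfer} (ii), since $\log M=(\log n)^{1+o(1)}$.

(ii) For large $n$ and $r=\lceil(c^{-1}\log M)^{1/\theta}\rceil$, the hypothesis gives $\tau(r)\geq M$. Hence $\rho(M)\leq r$, and the result follows from Theorem \ref{transfer} (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ajtai} M. Ajtai, \emph{The shortest vector problem in $L_2$ is NP-hard for randomized reductions}, Proceedings of the 30th Annual ACM Symposium on Theory of Computing (1998), 10--19.

\bibitem{Ban} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.

\bibitem{Barowsky} M. Barowsky, W. Damron, A. Mejia, F. Saia, N. Schock, and K. Thompson, \emph{Classically integral quadratic forms excepting at most two values}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3661--3677.

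\bibitem{BHLS} H. Bennett, M. Hhan, Z. Li, and N. Stephens-Davidowitz, \emph{Lattices with large kissing number from local density}, preprint (2026), arXiv:2610.14380.

\bibitem{BP} H. Bennett and C. Peikert, \emph{Hardness of the (approximate) shortest vector problem: a simple proof via Reed--Solomon codes}, Proceedings of APPROX/RANDOM 2023.

\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, third edition, Springer, New York, 1999.

\bibitem{GS} R. L. Graham and N. J. A. Sloane, \emph{Lower bounds for constant weight codes}, IEEE Trans. Inform. Theory \textbf{26} (1980), 37--43.

\bibitem{Halmos} P. R. Halmos, \emph{Note on almost-universal forms}, Bull. Amer. Math. Soc. \textbf{44} (1938), 141--144.

\bibitem{Khot} S. Khot, \emph{Hardness of approximating the shortest vector problem in lattices}, J. ACM \textbf{52} (2005), 789--808.

\bibitem{KO} M. Kim and B.-K. Oh, \emph{Tight universal quadratic forms}, arXiv:2104.02440 (2021).

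\bibitem{LK} T. Laarhoven and S. D. Kominers, \emph{A lattice family with kissing numbers $\tau(\mathcal L_n)\geq e^{2\sqrt n}$}, preprint (2026), arXiv:2609.13608.

\bibitem{Micciancio} D. Micciancio, \emph{The shortest vector in a lattice is hard to approximate to within some constant}, SIAM J. Comput. \textbf{30} (2001), 2008--2035.

\bibitem{Nat} B. K. Natarajan, \emph{On learning sets and functions}, Machine Learning \textbf{4} (1989), 67--97.

\bibitem{Pajor} A. Pajor, \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}, Travaux en Cours, vol. 16, Hermann, Paris, 1985.

\bibitem{Sauer} N. Sauer, \emph{On the density of families of sets}, J. Combin. Theory Ser. A \textbf{13} (1972), 145--147.

\bibitem{Shelah} S. Shelah, \emph{A combinatorial problem; stability and order for models and theories in infinitary languages}, Pacific J. Math. \textbf{41} (1972), 247--261.

\end{thebibliography}

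\end{document}
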